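\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\core}{\mathrm{cl}\text{-}\mathrm{core}}
\newcommand{\hull}{\mathrm{i}\text{-}\mathrm{hull}}
\DeclareMathOperator{\Hom}{Hom}

\title[Chains of expansions and core-hull duality]
{Annihilators, chains of expansions, and core-hull duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the duality theorem of Epstein, R.G., and Vassilev
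for Nakayama closures over a complete Noetherian local ring. The assertion
that every expansion lies in a maximal one was originally obtained by
dualizing the Northcott--Rees construction of minimal reductions. We show
instead that the union of a chain of expansions is an expansion, because an
Artinian module has finite-dimensional socle. The other assertions are read
off from one identity between annihilators. The proof relies only on Matlis
duality and Zorn's lemma, and it also applies to nonresidual closures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Northcott and Rees \cite{NR} introduced reductions of ideals and proved that
minimal reductions exist in a Noetherian local ring. The intersection of all
reductions of an ideal is its core, which first appears in work of Rees and
Sally \cite{RS}. Epstein \cite{Ep1,Ep2} isolated the property of integral
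closure that produces minimal reductions, and called closures with this
property Nakayama. Cores for such closures were then studied by Fouli and
Vassilev \cite{FV}.

On the other side of Matlis duality, closures become interiors. Epstein and
Schwede \cite{ES} worked this out for tight closure, and Epstein and R.G.\
\cite{ER} for all residual closures. The counterparts of reductions and of
the core are expansions and the hull, the latter going back to Vassilev (see
\cite[Section 1]{ERV1}). Epstein, R.G., and Vassilev connected the two sides
in the main theorem of \cite{ERV1}, which we reprove here.

\begin{thma}[Duality Theorem, \cite{ERV1}]
Let $R$ be a complete Noetherian local ring, $\cl$ a residual Nakayama closure
on finitely generated $R$-modules, and $\ri$ its dual. Then $\ri$ is a
Nakayama interior on Artinian $R$-modules (Proposition~\ref{prop:nak}), and
the following hold for all Artinian modules $A\subseteq B$.
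\begin{enumerate}
\item The map $C\mapsto(B/C)^\vee$ is an order-reversing bijection from the
$\ri$-expansions of $A$ in $B$ to the $\cl$-reductions of $(B/A)^\vee$ in
$B^\vee$ (Theorem~\ref{thm:dual}).
\item Each $\ri$-expansion of $A$ in $B$ lies in a maximal one
(Theorem~\ref{thm:chain}).
\item The $\ri$-hull of $A$ in $B$ exists, and
$\bigl(B/\hull^B(A)\bigr)^\vee=\core_{B^\vee}\bigl((B/A)^\vee\bigr)$
(Theorem~\ref{thm:dual}).
\end{enumerate}
\end{thma}

Residuality is implicit in \cite[Theorem A]{ERV1}, where the dual interior is
defined only for residual closures; it is explicit in
\cite[Proposition 5.5]{ERV1}. The theorem was extended to nonresidual closures
in \cite{ERV2}, and that version follows from our argument as well
(Corollary~\ref{cor:nonres}).

Part (2) is the part that is not a formal consequence of Matlis duality. In
\cite[Proposition 6.4]{ERV1} it is proved by dualizing, quoting the existence
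of minimal reductions, and dualizing back. The quoted result is proved for an
ideal $I$ in \cite[Lemma 2.2]{Ep1}, following Northcott and Rees: one
minimizes the dimension of a subspace of $I/\m I$, lifts a basis to generate
an ideal $K$, checks that $K$ is a reduction with $K\cap\m I=\m K$, and
deduces minimality from Nakayama's lemma. The same argument must then be run
for modules. We replace all of these steps by the following statement, which
has a four-sentence proof and involves neither a closure nor a dual.

\begin{thmb}[See Theorem~\ref{thm:chain}]
For a Nakayama interior on the Artinian modules over a Noetherian local ring,
the union of a nonempty chain of expansions of $A$ in $B$ is an expansion of
$A$ in $B$.
\end{thmb}

Part (2) then follows from Zorn's lemma, in the familiar way that one obtains
maximal essential extensions \cite{EcS}. We have not seen Theorem B in the
literature. The existence of maximal expansions is recalled in
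\cite[Section 4]{PV} by reference to \cite{ERV1}.

The rest of Theorem A comes from the identity
$\ri(C)^\perp=(C^\perp)^\cl_{B^\vee}$, where $\perp$ denotes annihilators
under the pairing of $B$ with $B^\vee$. This identity is not new. In other
notation it is \cite[Proposition 3.2]{ERV2}, a paper which already uses it to
shorten the proof of (1), and it is treated by means of elements in
\cite[Section 2.2]{ERV3}, following \cite[Theorem 3.3]{ER}. We prove it
directly. Once it is written with annihilators, the interior axioms, the
Nakayama property, (1), and (3) take a few lines each, and no general theory of
dual operations or computation with duals of subquotients is needed.

Section~\ref{sec:background} collects the definitions and the facts we use
about Matlis duality. In Section~\ref{sec:nak} we prove the annihilator
identity and deduce that the dual interior is Nakayama.
Section~\ref{sec:expansions} contains Theorem B and parts (1)--(3) of
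Theorem A. Section~\ref{sec:examples}, which is not needed for Theorem A,
treats nonresidual closures and gives two examples concerning the hypotheses.

Throughout, $(R,\m,k)$ is a commutative Noetherian local ring. It is assumed to
be complete whenever Matlis duals appear.

\section{Background}\label{sec:background}

We fix terminology, in agreement with \cite{ERV1}, and put Matlis duality in
the form in which we will use it.

\begin{defn}
A \emph{closure operation} $\cl$ assigns to each pair $L\subseteq M$ of
finitely generated modules a submodule $L^\cl_M$ of $M$, in such a way that
$L\subseteq L^\cl_M=(L^\cl_M)^\cl_M$, and $L^\cl_M\subseteq N^\cl_M$ for
$L\subseteq N\subseteq M$. It is
\begin{itemize}
\item \emph{residual} if $(\ker q)^\cl_M=q^{-1}(0^\cl_P)$ for every surjection
$q\colon M\to P$;
\item \emph{Nakayama} if $L\subseteq N\subseteq(L+\m N)^\cl_M$ implies
$L^\cl_M=N^\cl_M$.
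\end{itemize}
A \emph{$\cl$-reduction} of $N$ in $M$ is a submodule $L\subseteq N$ with
$L^\cl_M=N^\cl_M$. The intersection of all of them is $\core_M(N)$.
\end{defn}

A residual closure commutes with every isomorphism $\varphi\colon M\to M'$:
apply the definition to $M'\to M'/\varphi(L)$ and to its composite with
$\varphi$.

\begin{defn}
An \emph{interior operation} $\ri$ assigns to each Artinian module $C$ a
submodule $\ri(C)$, compatibly with isomorphisms, in such a way that
$\ri(\ri(C))=\ri(C)$, and $\ri(A)\subseteq\ri(C)$ for $A\subseteq C$. It is
\emph{Nakayama} if, for Artinian modules $A\subseteq C$, the inclusion
$\ri(A:_C\m)\subseteq A$ implies $\ri(A)=\ri(C)$.

An \emph{$\ri$-expansion} of $A$ in $B$ is a module $C$ with
$A\subseteq C\subseteq B$ and $\ri(C)=\ri(A)$. The sum of all of them is
$\hull^B(A)$.
\end{defn}

Let $E$ be the injective hull of $k$, and write $X^\vee=\Hom_R(X,E)$.

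\begin{thm}[Matlis; see {\cite[Theorem 18.6]{Mat}}]\label{thm:matlis}
Let $R$ be complete.
\begin{enumerate}
\item[(a)] If $x$ is a nonzero element of a module $X$, then $f(x)\neq0$ for
some $f\in X^\vee$.
\item[(b)] If $X$ is Artinian, then $X^\vee$ is finitely generated, and vice
versa. In both cases the evaluation map $X\to X^{\vee\vee}$ is an isomorphism.
\end{enumerate}
\end{thm}

For an Artinian module $B$, put $M=B^\vee$. Given submodules $C\subseteq B$ and
$L\subseteq M$, set
\[
C^\perp=\{f\in M\mid f(C)=0\},\qquad
L^\perp=\{b\in B\mid f(b)=0\text{ for all }f\in L\}.
\]
These are the submodules usually written $(B/C)^\vee\subseteq M$ and
$(M/L)^\vee\subseteq M^\vee=B$. Applying Theorem~\ref{thm:matlis}(a) to $B/C$
and to $M/L$, and using $M^\vee=B$, we get $C^{\perp\perp}=C$ and
$L^{\perp\perp}=L$. Thus \emph{the two maps $\perp$ are mutually inverse,
inclusion-reversing bijections between the submodules of $B$ and those of
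$M$.}

\begin{defn}[\cite{ER}]
The \emph{dual} of a residual closure $\cl$ sends an Artinian module $C$ to
the submodule $(C^\vee/0^\cl_{C^\vee})^\vee$ of $C^{\vee\vee}=C$, that is, to
\begin{equation}\label{eq:def}
\ri(C)=\{c\in C\mid g(c)=0\text{ for all }g\in0^\cl_{C^\vee}\}.
\end{equation}
\end{defn}

\section{Annihilators turn Nakayama closures into Nakayama interiors}
\label{sec:nak}

In this section $\cl$ is a residual closure, $\ri$ is given by \eqref{eq:def},
$B$ is any Artinian module, and $M=B^\vee$.

\begin{lemma}[cf.\ {\cite[Proposition 3.2]{ERV2}}]\label{lem:perp}
For every submodule $C\subseteq B$,
\begin{equation}\label{eq:perp}
\ri(C)^\perp=(C^\perp)^\cl_M.
\end{equation}
\end{lemma}

\begin{proof}
Put $K=(C^\perp)^\cl_M$. Since $K\supseteq C^\perp$, we have
$K^\perp\subseteq C$. The restriction map $M\to C^\vee$ has kernel $C^\perp$
and is surjective because $E$ is injective, so by residuality it maps $K$ onto
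$0^\cl_{C^\vee}$. Hence $K^\perp$ consists of the elements of $C$ killed by
$0^\cl_{C^\vee}$, which is to say $K^\perp=\ri(C)$.
\end{proof}

\begin{prop}\label{prop:nak}
The operation $\ri$ is an interior operation, and it is Nakayama if and only if
$\cl$ is.
\end{prop}

\begin{proof}
By \eqref{eq:def}, $\ri(C)\subseteq C$, and $\ri$ commutes with isomorphisms
because $\cl$ does. By \eqref{eq:perp}, the bijection $\perp$ carries $\ri$ on
the submodules of $B$ to $\cl$ on the submodules of $M$. So $\ri$ is idempotent
and order-preserving, because $\cl$ is.

Let $A\subseteq C\subseteq B$, and put $N=A^\perp$ and $L=C^\perp$, so that
$L\subseteq N$. An element $b\in B$ is killed by $L+\m N$ exactly when $b\in C$
and $\m b\subseteq A$. Thus $(A:_C\m)^\perp=L+\m N$, and \eqref{eq:perp} gives
\begin{align}
\ri(A:_C\m)\subseteq A&\iff N\subseteq(L+\m N)^\cl_M,\label{eq:hyp}\\
\ri(A)=\ri(C)&\iff N^\cl_M=L^\cl_M.\label{eq:concl}
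\end{align}
So the Nakayama condition for $A\subseteq C$ is the Nakayama condition for
$L\subseteq N\subseteq M$. Up to isomorphism, every such triple of finitely
generated modules arises in this way, with $B=M^\vee$.
\end{proof}

\section{Chains of expansions and core-hull duality}\label{sec:expansions}

We first produce maximal expansions, working only with Artinian modules, and
then compare expansions with reductions.

\begin{thm}\label{thm:chain}
Let $\ri$ be a Nakayama interior and let $A\subseteq B$ be Artinian modules.
The union of a nonempty chain of $\ri$-expansions of $A$ in $B$ is an
$\ri$-expansion of $A$ in $B$. Consequently, each $\ri$-expansion of $A$ in $B$
lies in a maximal one.
\end{thm}

\begin{proof}
Let $U$ be the union of the chain. The module $(A:_U\m)/A$ is Artinian and
killed by $\m$, so it is a finite-dimensional $k$-vector space. Some member $C$
of the chain contains representatives of a basis, and therefore contains
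$(A:_U\m)$. Then
\[
\ri(A:_U\m)\subseteq\ri(C)=\ri(A)\subseteq A,
\]
and the Nakayama property gives $\ri(U)=\ri(A)$.

For the last assertion, apply Zorn's lemma to the expansions that contain the
given one.
\end{proof}

\begin{thm}\label{thm:dual}
Let $\cl$ be a residual closure with dual $\ri$, let $A\subseteq B$ be Artinian
modules, and put $M=B^\vee$ and $N=A^\perp=(B/A)^\vee$. Then
$C\mapsto C^\perp=(B/C)^\vee$ is an order-reversing bijection from the
$\ri$-expansions of $A$ in $B$ to the $\cl$-reductions of $N$ in $M$, with
order-reversing inverse $L\mapsto L^\perp$. Moreover,
\[
\bigl(B/\hull^B(A)\bigr)^\vee=\core_M(N)
\quad\text{and}\quad
\bigl(M/\core_M(N)\bigr)^\vee=\hull^B(A).
\]
\end{thm}

\begin{proof}
A submodule $C\subseteq B$ contains $A$ if and only if $C^\perp\subseteq N$. In
that case \eqref{eq:concl} says that $C$ is an expansion of $A$ if and only if
$C^\perp$ is a reduction of $N$. This gives the bijection.

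The hull is the sum of a family of submodules of $B$, which is nonempty since
it includes $A$. An element of $M$ vanishes on a sum exactly when it vanishes
on each summand. Hence, with $C$ running over the expansions of $A$,
\[
\hull^B(A)^\perp=\bigcap_C C^\perp=\core_M(N).
\]
This is the first equality, and applying $\perp$ gives the second.
\end{proof}

Proposition~\ref{prop:nak} and Theorems~\ref{thm:chain} and~\ref{thm:dual}
together prove Theorem A.

\begin{rem}
The order of deduction in \cite{ERV1} is now reversed: Theorem A(1) and (2)
imply that, over a complete ring, every $\cl$-reduction contains a minimal one.
Note also that Lemma~\ref{lem:perp} and Theorem~\ref{thm:dual} use the Artinian
hypothesis only through $B=B^{\vee\vee}$. They therefore hold for any
Matlis-dualizable $B$, provided $\cl$ is defined on $B^\vee$ and its quotients
(compare \cite[Theorem 6.3]{ERV1}).
\end{rem}

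\section{Nonresidual closures and two examples}\label{sec:examples}

Residuality entered the proof of Theorem A only to establish \eqref{eq:perp}
and compatibility with isomorphisms. For an arbitrary closure, one can take
\eqref{eq:perp} as the definition and set
\[
\ri^B(C)=\bigl((C^\perp)^\cl_{B^\vee}\bigr)^\perp\qquad(C\subseteq B).
\]
This may depend on $B$. It is the relative interior of
\cite[Definition 3.1]{ERV2}, and we recover the extension of Theorem A given in
that paper.

\begin{cor}\label{cor:nonres}
Let $R$ be complete, let $\cl$ be any Nakayama closure, and let $B$ be
Artinian. On the submodules of $B$, the operation $\ri^B$ is idempotent and
order-preserving, with $\ri^B(C)\subseteq C$. For $A\subseteq C\subseteq B$,
the inclusion $\ri^B(A:_C\m)\subseteq A$ implies $\ri^B(A)=\ri^B(C)$. Parts
\textup{(1)--(3)} of Theorem A hold with $\ri^B$ in place of $\ri$.
\end{cor}

\begin{proof}
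The inclusion $C^\perp\subseteq(C^\perp)^\cl_{B^\vee}$ gives
$\ri^B(C)\subseteq C$. Idempotence, order-preservation, \eqref{eq:hyp}, and
\eqref{eq:concl} were derived from \eqref{eq:perp} alone, so they hold for
$\ri^B$. The proofs in Section~\ref{sec:expansions} apply the interior only to
submodules of $B$, so they carry over word for word.
\end{proof}

\begin{example}
For a nonresidual closure, $\ri^B$ cannot be replaced by \eqref{eq:def}. Let
$R=k$, and set $0^\cl_M=0$ and $L^\cl_M=M$ for $L\neq0$. This closure is
Nakayama because $\m=0$, and \eqref{eq:def} gives $\ri(C)=C$ for all $C$. So
$0$ has only one expansion in $B=k^2$, whereas every nonzero subspace of
$B^\vee$ is a reduction of $B^\vee$.
\end{example}

\begin{example}
Theorem~\ref{thm:chain} fails without the Nakayama property. Let $R=k[[t]]$,
and consider the residual closure $L^\cl_M=\bigcup_n(L:_Mt^n)$. Take $B=E$, so
that $B^\vee=R$. The zero ideal is closed and every other ideal has closure
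$R$. By \eqref{eq:perp}, $\ri(E)=E$, and every proper submodule of $E$ has
interior $0$. The expansions of $0$ in $E$ are therefore the modules
$(0:_Et^n)$ for $n\geq0$. They form a chain with no maximal member, and their
union $E$ is not an expansion of $0$.
\end{example}

\begin{thebibliography}{ERV3}

\bibitem[EcS]{EcS}
B.~Eckmann and A.~Schopf, \emph{\"Uber injektive Moduln}, Arch. Math.
\textbf{4} (1953), 75--78.

\bibitem[Ep1]{Ep1}
N.~Epstein, \emph{A tight closure analogue of analytic spread}, Math. Proc.
Cambridge Philos. Soc. \textbf{139} (2005), 371--383.

\bibitem[Ep2]{Ep2}
N.~Epstein, \emph{Reductions and special parts of closures}, J. Algebra
\textbf{323} (2010), 2209--2225.

\bibitem[ER]{ER}
N.~Epstein and R.~R.G., \emph{Closure-interior duality over complete local
rings}, arXiv:1909.05739.

\bibitem[ERV1]{ERV1}
N.~Epstein, R.~R.G., and J.~Vassilev, \emph{Nakayama closures, interior
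operations, and core-hull duality, with applications to tight closure theory},
arXiv:2007.12209.

\bibitem[ERV2]{ERV2}
N.~Epstein, R.~R.G., and J.~Vassilev, \emph{Integral closure, basically full
closure, and duals of nonresidual closure operations}, arXiv:2109.08772.

\bibitem[ERV3]{ERV3}
N.~Epstein, R.~R.G., and J.~Vassilev, \emph{A common framework for test ideals,
closure operations, and their duals}, arXiv:2501.03797, version of March 2026.

\bibitem[ES]{ES}
N.~Epstein and K.~Schwede, \emph{A dual to tight closure theory}, Nagoya Math.
J. \textbf{213} (2014), 41--75.

\bibitem[FV]{FV}
L.~Fouli and J.~Vassilev, \emph{The $cl$-core of an ideal}, arXiv:0810.3033.

\bibitem[Mat]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced
Mathematics, vol.~8, Cambridge University Press, 1986.

\bibitem[NR]{NR}
D.~G. Northcott and D.~Rees, \emph{Reductions of ideals in local rings}, Proc.
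Cambridge Philos. Soc. \textbf{50} (1954), 145--158.

\bibitem[PV]{PV}
S.~Poiani and J.~Vassilev, \emph{$\cl$-prereductions, $\ri$-postexpansions, and
related structures}, arXiv:2303.00144.

\bibitem[RS]{RS}
D.~Rees and J.~D. Sally, \emph{General elements and joint reductions}, Michigan
Math. J. \textbf{35} (1988), 241--254.

\end{thebibliography}

\end{document}
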